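# Chaotic circumferential waves and energy drift in the unaveraged equations of spinning disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two-mode equations of an imperfect spinning disk under a fixed point load are chaotic for all nonzero values of the imperfection, the load and the rotation speed. No coefficient is assumed small and no remainder is discarded. At every sufficiently large energy, forward and backward waves can succeed each other in any prescribed order. The same holds at moderate amplitude in the regime where Angoshtari and Jalali analysed a third-order averaged model. For weak loads we also prove Arnold diffusion: at every subcritical speed, the energy can cross any given compact interval above an explicit threshold.

**A disk that spins under a stationary load vibrates in a pair of modes, whose frequencies are separated by imperfections. Chaos at low speed was previously established for an averaged approximation of this motion. The approximation conserves an action that the original equations do not conserve, so its chaotic orbits need not describe the original motion for long. Here we work with the original two-mode equations. We construct bounded solutions with arbitrary sequences of wave reversals, at any speed and load. We then show that a weak load can change the supposedly invariant action by an amount that does not shrink with the load.**

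## I. Introduction

Large transverse vibrations of a thin rotating disk obey the nonlinear plate equations of Nowinski [2]. Projection on a pair of modes gives two coupled Duffing oscillators driven by a rotating force. Raman and Mote [3] studied this reduction for imperfect disks near the critical speed. For slow disks, Jalali and Angoshtari [4] found that first-order averaging gives an integrable system.

Angoshtari and Jalali [1] carried the averaging to third order, where time reappears, and found transverse homoclinic points by Melnikov's method. Their result concerns the truncated Hamiltonian, with imperfection, nonlinearity, load and speed all of order $\epsilon\ll1$. Many other studies of internally resonant structures, often based on [5], also stop at averaged equations. We know of no proof of chaos for the unaveraged disk equations.

Restoring the remainder is not a routine use of structural stability. The truncated system has a family of horseshoes indexed by an action, and the remainder can push orbits along this neutral direction. Homburg, Lamb and Turaev [6] treat a related difficulty for reversible flows. In Hamiltonian systems such drift is called Arnold diffusion [7]. The general theorems [8–10] establish it for generic perturbations, or under a nondegeneracy condition that must be checked for each given equation.

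We obtain three results for the unaveraged equations.

1. For **all** nonzero imperfections, loads and speeds, there are compact invariant sets of positive topological entropy at all large energies (Theorem 1).
2. The chaos of [1] persists for all time at the amplitudes considered there (Theorem 2).
3. For weak loads the energy diffuses above an explicit threshold. At subcritical speeds no parameter value and no energy above the threshold is excluded (Theorem 3).

Section II fixes the notation. Sections III and IV prove the first two theorems. Section V describes the exact homoclinic waves of the unloaded disk, and Section VI uses them to prove the third theorem. Three technical proofs are given in the appendices.

## II. Problem formulation

For a deflection proportional to $x(t)\cos n_d\phi+y(t)\sin n_d\phi$, the amplitudes satisfy [1,3]

$$
\ddot x+\lambda^2x+\gamma r^2x=F\cos\nu t,\qquad
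\ddot y+\omega^2y+\gamma r^2y=F\sin\nu t. \tag{1}
$$

Here $r^2=x^2+y^2$, and $\nu$ is $n_d$ times the rotation speed. We assume

$$\gamma>0,\qquad \lambda>\omega>0,\qquad \nu\ne0 .$$

The case $\lambda<\omega$ reduces to this one by exchanging $x$ and $y$, reversing $\nu$ and shifting time. Write $q=(x,y)$, $p=\dot q$, $\mathbf e(t)=(\cos\nu t,\sin\nu t)$, $\delta=\lambda^2-\omega^2$, and

$$
H_0=\tfrac12(|p|^2+\lambda^2x^2+\omega^2y^2)+\tfrac\gamma4r^4,\qquad G=xp_y-yp_x .
$$

The nodal pattern turns at the rate $G/(n_dr^2)$. The wave therefore travels forward if $G>0$ and backward if $G<0$. Let $P$ be the map of (1) over one forcing period $T_0=2\pi/|\nu|$.

The regime of [1] is obtained by the substitution

$$
(\gamma,F,\nu,\lambda^2)\to\big(\epsilon\gamma,\ \epsilon F,\ \epsilon\Omega,\ \omega^2(1+\epsilon\eta)\big),\qquad \eta>0 . \tag{2}
$$

In proofs that do not concern (2), we rescale $q$ and $F$ so that $\gamma=1$.

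## III. Canonical averaging to arbitrary order

In two regimes, and for every $N$, we bring the Hamiltonian to the exact form

$$
\frac{\omega_*L}{\epsilon}+K(L,z;\epsilon)+\epsilon^dK^*(L,z,t;\epsilon)+\epsilon^NR(l,L,z,t;\epsilon). \tag{3}
$$

Here $l$ is a fast angle, $L$ is its action, and $z$ is a canonical pair. The functions $K,K^*,R$ are periodic in time and analytic in all arguments, including at $\epsilon=0$. The values of $K$ and $K^*$ at $\epsilon=0$ do not depend on $N$. Brackets $\langle\cdot\rangle$ denote averages over $l$.

### A. Large energy and arbitrary coefficients

Put $E=1/(4\epsilon^4)$ and replace $(q,p)$ by $(q/\epsilon,p/\epsilon^2)$. The new Hamiltonian $H$ is given by

$$
\epsilon H=h+\tfrac{\epsilon^2}{2}(\lambda^2x^2+\omega^2y^2)-\epsilon^3F\,q\cdot\mathbf e,\qquad h=\tfrac12|p|^2+\tfrac14r^4 .
$$

The torus $h=1/4$, $G=0$ consists of the standing waves $q=X(\cos g,\sin g)$, where

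$$X''+X^3=0,\qquad 2X'^2+X^4=1 .$$

Primes here denote derivatives with respect to $t/\epsilon$.

Since $dh$ and $dG$ are independent on this torus, there are analytic action-angle variables $(l,g,L,G)$ near it, with $(l,g)$ and $(l+\pi,g+\pi)$ identified. On $G=0$, the pair $(l,L)$ belongs to the one-dimensional quartic oscillator. Hence $h(L,0)\propto L^{4/3}$ and $h_G(L,0)=0$. At the action $L_*$ of the torus put $\omega_*=h_L$, $a_*=h_{LL}>0$ and $\varkappa=\langle X^2\rangle$.

The function $\xi=-2X'-X\int X^2$ solves $\xi''+X^2\xi=0$ and satisfies $X\xi'-X'\xi=1$. It is a transverse variation with unit angular momentum. Its secular part shows that the line of oscillation turns at the rate $-\varkappa$. Thus $h_{GG}=-\varkappa$.

We remove $l$ by Lie transforms [11]. Each order requires solving

$$(h_L\partial_l+h_G\partial_g)W=f-\langle f\rangle ,$$

where $f$ is a trigonometric polynomial in $g$. For any finite number of steps, the divisors are bounded away from zero when $|G|$ is small. The derivative $\partial_tW$ carries an extra factor $\epsilon$ and passes to the next order.

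Time enters only through $\epsilon^3F\mathbf e$. Terms odd in $F$ change sign under $l\to l+\pi$, so their averages vanish. The first time-dependent term in the normal form of $\epsilon H$ is therefore the second-order response of $h$ to a frozen force:

$$-\tfrac12\epsilon^6F^2\langle q_1\cdot\mathbf e\rangle .$$

Here $\epsilon^3Fq_1$ is the first-order displacement. It solves the forced variational equation and has period $\pi$ in $l$.

On our torus, the responses along and across the line of oscillation satisfy

$$\xi_\parallel''+3X^2\xi_\parallel=1,\qquad \xi_\perp''+X^2\xi_\perp=1 .$$

The homogeneous equations have the antiperiodic solutions $X'$ and $X$. All their multipliers over a half-period are thus $-1$, and the responses are unique. Let $Z$ and $Z_1$ be the zero-mean primitives of $X$ and $ZX^2$. Differentiation verifies that

$$\xi_\parallel=X^2,\qquad \xi_\perp=2X^2-2ZX'-XZ_1 .$$

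Integration by parts then gives

$$
\langle\xi_\perp\rangle-\langle\xi_\parallel\rangle=3\varkappa+\langle Z^2X^2\rangle>0 . \tag{4}
$$

Also $\langle q_1\cdot \mathbf e\rangle=\langle\xi_\parallel\rangle\cos^2(g-\nu t)+\langle\xi_\perp\rangle\sin^2(g-\nu t)$.

Now set $L=L_*+\epsilon\hat L$, $G=\epsilon\hat G$ and $\varphi=2g-\pi$, and divide $H$ by $\epsilon$. Use the canonical pairs $(l+g,\hat L)$ and $z=(\varphi,(\hat G-\hat L)/2)$, which also remove the identification above. This gives (3) with action $\hat L$ and $d=4$. At $\epsilon=0$, up to constants,

$$
K=\frac{a_*}2\hat L^2-\frac\varkappa2\hat G^2-\frac{\varkappa\delta}4\cos\varphi,\qquad K^*=-c\cos(\varphi-2\nu t). \tag{5}
$$

By (4), $c=F^2(3\varkappa+\langle Z^2X^2\rangle)/4$ is positive whenever $F\neq0$.

The flow of $K$ is the pendulum $\ddot\varphi=\kappa^2\sin\varphi$, with $\kappa=\varkappa\sqrt\delta$. Its two homoclinic loops have opposite signs of $G$. The saddle value of $K$ has second derivative $a_*>0$ in the action.

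### B. The scaling (2)

Subtract from $q$ the periodic response of the linear equations, which is $q_0=\epsilon F\mathbf e/\omega^2+O(\epsilon^2)$. Use $\epsilon t$ as time, and call it $t$ again. The Hamiltonian becomes

$$\frac{\omega L}\epsilon+\frac{\eta\omega^2}2x^2+\frac\gamma4|q+q_0|^4,\qquad L=\frac{|p|^2+\omega^2r^2}{2\omega}.$$

Averaging along the periodic flow of $L$ involves no small divisors, and terms odd in $F$ again drop out. We obtain (3) with $d=2$. The leading time-dependent term is $\gamma\langle(q\cdot q_0)^2\rangle$.

At fixed $L$, the orbits of the flow of $L$ form the sphere $G^2+4\omega^2|Q|^2=L^2$, where $Q=-\frac12\langle(x+iy)^2\rangle$. On it, $\{\operatorname{Re}Q,\operatorname{Im}Q\}=G/(2\omega^2)$. We take $l$ to be the phase of $y$, and $z$ to be canonical coordinates on the sphere without the pure $x$-mode. At $\epsilon=0$,

$$
K=\frac\gamma2|Q-Q_c|^2+\frac{\gamma L^2}{4\omega^2}+\frac{\eta\omega L}4,\qquad
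K^*=-\frac{\gamma F^2}{\omega^4}\operatorname{Re}\big(Qe^{-2i\Omega t}\big). \tag{6}
$$

Here $Q_c=\eta\omega^2/(2\gamma)$, and we omit a constant from $K$ and terms independent of $z$ from $K^*$. These expressions agree with [1].

If $\gamma L>\eta\omega^3$, the point $Q=L/(2\omega)$ is a saddle. Its loops are $Q=Q_c+Q_re^{i\varphi}$ with $Q_r=L/(2\omega)-Q_c$, and they avoid the $x$-mode. On them

$$G^2=16\omega^2Q_cQ_r\sin^2(\varphi/2),\qquad \dot\varphi=-\gamma G/(2\omega^2).$$

So $\varphi$ again follows a pendulum separatrix, now with $\kappa=\gamma\sqrt{Q_cQ_r}/\omega$, and the loops have opposite signs of $G$. Up to a function of time, $K^*$ on the loops has the form (5), with $\nu$ replaced by $\Omega$ and $c=\gamma F^2Q_r/\omega^4$. The saddle value of $K$ has second derivative $3\gamma/(4\omega^2)>0$ in $L$.

## IV. The Melnikov function

In both regimes the loops $\Gamma_\pm$ are given by $e^{i\varphi}=(\tanh\kappa t\mp i\operatorname{sech}\kappa t)^2$. The Melnikov function [12] is, up to sign, the $t_0$-derivative of

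$$
-c\operatorname{Re}\Big[e^{-2i\nu t_0}\!\int_{-\infty}^\infty\!(e^{i\varphi}-1)e^{-2i\nu t}dt\Big]
=\frac{4\pi c\nu}{\kappa^2}\Big(\operatorname{csch}\frac{\pi\nu}\kappa\pm\operatorname{sech}\frac{\pi\nu}\kappa\Big)\cos2\nu t_0 . \tag{7}
$$

We used the Fourier transforms of $\operatorname{sech}$ and $\operatorname{sech}^2$. The constant in Appendix D of [1] also reduces to a combination of this type. The factor in parentheses never vanishes, so there are simple zeros on both loops.

The following proposition deals with the remainder $R$.

**Proposition 1.** *Suppose that a system of period $T_0$ has the form (3) for every $N$, with a fixed $d\ge1$. Assume that at $\epsilon=0$ and $L=L_0$:*

1. *$K$ has a saddle $z_s(L)$ with two homoclinic loops $\Gamma_\pm$;*
2. *the Melnikov function of $K^*$ has a simple zero on each loop;*
3. *$\frac{d^2}{dL^2}K(L,z_s(L))>0$.*

*Then there are points $z_\pm\in\Gamma_\pm$, distinct from the saddle, and for all small $\epsilon$ an integer $M=O(\log\epsilon^{-1})$, with the following property. For each sequence $(\sigma_j)\in\{+,-\}^{\mathbb Z}$, some solution of the full system satisfies*

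$$L(t)=L_0+o(1),\qquad \operatorname{dist}(z(t),\Gamma_+\cup\Gamma_-)=o(1),\qquad z(jMT_0)=z_{\sigma_j}+o(1).$$

*The errors tend to zero with $\epsilon$, uniformly in $t$, $j$ and the sequence. If the sequence has period $k$, the solution can be chosen with period $kMT_0$.*

The proof is in Appendix A. Section III and formula (7) verify the hypotheses in both regimes. The changes of variables alter $\hat G$ in the first regime, and $G$ in the second, by $O(\epsilon)$. The loop being followed can therefore be read from the sign of the physical $G$.

Call a compact set $\mathcal X$ an *$M$-reversal set* if it has these properties:

- $P^M\mathcal X=\mathcal X$, and $G\neq0$ on $\mathcal X$.
- Every bi-infinite sequence of signs occurs as $\big(\operatorname{sign}G\circ P^{jM}\big)_{j\in\mathbb Z}$ at some point of $\mathcal X$.
- Every periodic sequence occurs at a periodic point.

The full two-shift is then a factor of $P^M|_{\mathcal X}$. Hence $P$ has topological entropy at least $(\log2)/M$ on a compact invariant set. The closure of the set of states taken at the times $jMT_0$ by the solutions of Proposition 1 is such a set. This proves the following theorems.

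**Theorem 1.** *Fix any $\gamma>0$, $\lambda>\omega>0$, $F\ne0$ and $\nu\ne0$. For every sufficiently large $E$, equations (1) have an $M$-reversal set with $M=O(\log E)$. On its orbits $H_0/E\to1$ as $E\to\infty$, uniformly for all time.*

**Theorem 2.** *In the scaling (2), fix $F,\Omega\neq0$ and $L_0>\eta\omega^3/\gamma$. For every sufficiently small $\epsilon>0$, the unaveraged equations have an $M$-reversal set with $M=O(\log\epsilon^{-1})$. On its orbits $L\to L_0$ as $\epsilon\to0$, uniformly for all time.*

## V. Classification of homoclinic waves

The solutions just constructed have nearly constant energy. Drifting solutions cannot be found from the normal form, which conserves $L$ at every order. We use instead the fact that for $F=0$, equations (1) are Garnier's integrable system [13]. Since then $\dot G=\delta xy$, a second integral is

$$
I=p_x^2+\lambda^2x^2+\tfrac12x^2r^2-\frac{G^2}{2\delta}.
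$$

Let $q=(0,Y(t))$ be the standing wave of energy $E$, so that $\ddot Y+\omega^2Y+Y^3=0$. Denote its period by $T$ and its frequency by $\varpi(E)=2\pi/T$. Then $Y(t+T/2)=-Y(t)$ and $\varpi'(E)>0$.

For a solution of the transverse equation $\ddot\psi+(\lambda^2+Y^2)\psi=0$, put

$$\zeta=(\psi\dot Y-\dot\psi Y)/\delta,\qquad B=2\psi^2+\zeta^2 .$$

Then $\dot\zeta=\psi Y$, and the quadratic part $I_2=\dot\psi^2+(\lambda^2+Y^2/2)\psi^2-\delta\zeta^2/2$ of $I$ is constant. The energy equation of $Y$ gives

$$
\Big(1-\frac{Y^2}{2\delta}\Big)I_2=\big(\dot\psi+\tfrac12Y\zeta\big)^2-m^2\psi^2,\qquad m^2=\frac E\delta-\lambda^2 . \tag{8}
$$

At a zero of $Y$ this reads $I_2=\dot\psi^2-m^2\psi^2$. With $\gamma$ restored, $m^2$ changes sign at

$$E_*=\lambda^2(\lambda^2-\omega^2)/\gamma .$$

For $E<E_*$ the form $I_2$ is definite, and the standing wave is transversely linearly stable.

Let $E>E_*$ and $m>0$. Two lines of solutions have $I_2=0$. By (8) and analyticity, one of them satisfies

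$$
\dot\psi+\tfrac12Y\zeta=m\psi,\qquad\text{and hence}\qquad \dot B=4m\psi^2 . \tag{9}
$$

This line is invariant under the shift by $T/2$. On it $\zeta$ never vanishes, because $I_2=\zeta=0$ forces $\psi=\dot\psi=0$. Fix such a solution with $\zeta>0$. Since $B$ is strictly increasing, there is $\beta>1$ such that

$$\psi(t+T/2)=-\beta\psi(t),\qquad \zeta(t+T/2)=\beta\zeta(t).$$

The standing wave is therefore hyperbolic. Since $\zeta\ne0$, the zeros of $\psi$ and $Y$ interlace, so consecutive zeros of $\psi$ are $T/2$ apart. Sturm comparison gives

$$\varpi(E)>\lambda\qquad(E>E_*). \tag{10}$$

For real $w\ne0$, define $q(t;w)$ by

$$
x=\frac{4mw\psi}{1+w^2B},\qquad y=Y-w\zeta x . \tag{11}
$$

This is an instance of the classical double commutation, or Darboux, transformation [14]. Appendix B checks that it solves (1) with $F=0$, and that

$$
G=\frac{4m\delta w\zeta}{1+w^2B},\qquad \nabla_pI=2m\,w\,\partial_wq . \tag{12}
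$$

As $t\to-\infty$, the solution tends exponentially to $(0,Y)$. As $t\to+\infty$, it tends exponentially to $(0,Y-4m\psi\zeta/B)$. This limit is a standing wave of energy $E$, hence a translate of $Y$.

The stable and unstable manifolds thus coincide. They consist of a forward wave ($w>0$) and a backward wave ($w<0$), together with their time translates. Varying $w$ moves along the stable and unstable fibres. Under (2), $E_*/\omega$ tends to the threshold $\eta\omega^3/\gamma$ of [1,4].

## VI. Drift of the energy

Call $E>E_*$ *nonresonant* if $\nu/\varpi(E)\notin\mathbb Z$. By (10), only finitely many energies are resonant, and none is resonant if $|\nu|\le\lambda$.

**Theorem 3.** *Fix any $\gamma>0$, $\lambda>\omega>0$ and $\nu\ne0$, and a compact interval $J\subset(E_*,\infty)$ of nonresonant energies. For each $\varrho>0$ there is $F_0>0$ with the following property. If $0<|F|<F_0$ and $E_1,\dots,E_k$ is any finite list in $J$, then (1) has a solution with*

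$$|H_0(t_j)-E_j|<\varrho\qquad(j=1,\dots,k)$$

*at some times $t_1<\dots<t_k$. If $|\nu|\le\lambda$, this holds for every compact interval $J\subset(E_*,\infty)$.*

The proof uses the scattering maps of [8,10]. By the symmetry $(q,F)\to(-q,-F)$, we may take $F>0$.

### A. The Melnikov curve

For nonresonant $E$, define along (11)

$$
\mathcal P(w)=\lim_{\alpha\downarrow0}\int_{-\infty}^\infty(x-iy)\,e^{i\nu t-\alpha|t|}\,dt . \tag{13}
$$

The limit exists because the asymptotic standing waves contain no frequency $\pm\nu$. From $q(t+T/2;w)=-q(t;\beta w)$ we get

$$\mathcal P(\beta w)=-e^{-i\nu T/2}\,\mathcal P(w). \tag{14}$$

We do not need to evaluate (13). The following fact, proved in Appendix C, is enough.

**Lemma 1.** *For every nonresonant $E$, the function $|\mathcal P|$ is nonconstant on at least one of the half-lines $w>0$ and $w<0$.*

Choose such a half-line and regard $\mathcal P$ as a function of $b=\log|w|$. Since $\mathcal P'$ is analytic and not identically zero, there is a real analytic $\vartheta(b)$ with $\operatorname{Re}(e^{i\vartheta}\mathcal P')\equiv0$. Write $e^{i\vartheta}\mathcal P=\tau_0+i\tau$. Then $\tau_0'=-\tau\vartheta'$.

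By (14), $\mathcal P$ is bounded, and $\vartheta(b+\log\beta)-\vartheta(b)$ is a constant congruent to $\nu T/2$ modulo $\pi$. This constant is nonzero by nonresonance, so $\vartheta$ is unbounded.

If $\tau$ were constant, boundedness of $\tau_0$ would force $\tau=0$. Then $\tau_0$ and $|\mathcal P|$ would be constant, contrary to Lemma 1. Hence there is a value of $b$ at which

$$\mathcal P'\ne0,\qquad\vartheta'\ne0,\qquad\tau\ne0,\qquad\tau'\ne0 . \tag{15}$$

### B. Motion on the invariant annulus

The standing waves over an interval slightly larger than $J$ form a normally hyperbolic annulus, with coordinates $E$ and phase $\theta$. The annulus and its stable and unstable fibres persist for small $F$, with any prescribed finite smoothness [15].

The restriction $f$ of $P$ to the annulus is an exact area-preserving twist map. By Moser's twist theorem [16], it has invariant circles whose oscillation and spacing in $E$ tend to zero with $F$. Two of these circles bound a compact invariant annulus $\Lambda_F$ covering a neighbourhood of $J$.

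Expand the flow on $\Lambda_F$ in powers of $F$. The forcing is a single harmonic, and the system is symmetric under $(q,F)\to(-q,-F)$. Consequently:

- the first-order terms contain only $e^{i(k\theta\pm\nu t)}$ with $k$ odd;
- the second-order terms contain only $e^{i(k\theta+j\nu t)}$ with $k$ even and $j\in\{0,\pm2\}$.

By nonresonance, two averaging steps remove all these terms except those with $k=j=0$. They give a modified phase, still called $\theta$, and a modified energy $\mathcal E=H_0-Fh_1+O(F^2)$. Here $h_1$ is the zero-mean solution of $\dot h_1=p\cdot\mathbf e$ along the unloaded standing waves.

A remaining term $F^2c_2(\mathcal E)$ in $\dot{\mathcal E}$ must vanish. Otherwise $\mathcal E$ would be strictly monotone along orbits on nearby invariant circles. Hence

$$\dot{\mathcal E}=O(F^3),\qquad\dot\theta=\varpi(\mathcal E)+O(F^2). \tag{16}$$

### C. Homoclinic jumps

Consider the orbit $q(t+a;w)$, whose past phase at $t=0$ is $\theta=\varpi a$. We measure the splitting by $I$. Its differential is nonzero wherever $G\ne0$, and it vanishes to second order on the plane $x=p_x=0$. Since $\dot I=F\nabla_pI\cdot\mathbf e$, formula (12) gives the splitting

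$$2mF\operatorname{Re}\big(e^{-i\nu a}\mathcal P'(b)\big)+O(F^2)$$

in the $C^1$ sense.

Take $b$ as in (15) and $-\nu a=\vartheta(b)$. This zero is simple in $b$, because

$$\operatorname{Re}(e^{i\vartheta}\mathcal P'')=\vartheta'\operatorname{Im}(e^{i\vartheta}\mathcal P')\ne0 .$$

So the stable and unstable manifolds of $\Lambda_F$ meet transversally along a graph over a small rectangle in $(\theta,E)$. This graph is transverse to the fibres; it is a homoclinic channel in the sense of [8,10]. Its scattering map $\mathcal S$ sends the past asymptotic point of each homoclinic orbit to the future one.

To compute the change of energy, extend $h_1$ smoothly off the plane and write $\frac d{dt}(H_0-Fh_1)=Fg_F$. Then $g_0=0$ on the unperturbed annulus.

The change of $H_0-Fh_1$ under $\mathcal S$ is $F$ times the integral of $g_F$ along the homoclinic orbit, after subtracting its values on the past asymptotic orbit for $t<0$ and on the future one for $t>0$. This integrand decays exponentially, uniformly in $F$. The integral therefore tends to that of $g_0$ along $q(t+a;w)$.

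We evaluate the limit with the regularization used in (13). The term $\dot h_1$ contributes zero, because $h_1$ has zero mean on both asymptotic orbits. Integrating $p\cdot\mathbf e$ by parts gives

$$
\mathcal E\circ\mathcal S-\mathcal E=F\nu\operatorname{Im}\big(e^{-i\nu a}\mathcal P\big)+o(F)=F\nu\tau+o(F). \tag{17}
$$

By (15), the leading term is nonzero and varies with $\theta$. Replacing $\vartheta$ by $\vartheta+\pi$ reverses its sign.

By compactness, we obtain finitely many scattering maps and a constant $c_0>0$ with the following property. Near each energy in $J$, and for either sign, one of these maps is defined on a window $\theta_1\le\theta\le\theta_2$. Its jump has that sign and has size at least $c_0F$. The jumps at the two ends of the window differ by at least $c_0F$.

### D. Construction of drifting orbits

Let $\ell=F^{5/4}$. Call an arc in $\Lambda_F$ *admissible* if $\mathcal E$ ranges over an interval of length $\ell$ on it, with the extremes at its ends, and the lift of $\theta$ varies by at most $C_0$. Here $C_0$ is a fixed bound for the variation of $\theta$ on the images of our rectangles under the scattering maps.

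Apply $f^n$ to an admissible arc, with $n=\lceil C/\ell\rceil$. By (16), $\mathcal E$ changes by $O(F^{7/4})$, while $\theta$ advances by $nT_0\varpi(\mathcal E)+O(F^{1/2})$. Since $\varpi'>0$, a large fixed $C$ separates the lifted phases of the two ends by more than $4\pi$. Some subarc then crosses the desired window.

Apply the corresponding scattering map to this subarc. All its energies move in the chosen direction by an amount of order $F$. Its ends now differ in energy by at least $c_0F/2>\ell$, so the image contains another admissible arc.

Repeating this step and taking preimages gives a finite sequence $\mathbf z_i=\mathcal S_if^{n_i}\mathbf z_{i-1}$ whose energies pass successively within $O(F)$ of $E_1,\dots,E_k$.

Put $N_i=n_1+\dots+n_i$ and $\mathbf z_i'=f^{-N_i}\mathbf z_i$. Then $\mathbf z_i'=(f^{-N_i}\mathcal S_if^{N_i})\mathbf z_{i-1}'$, and each map in parentheses is the scattering map of an iterated channel. The invariant circles keep the energy of $\mathbf z_i'$ within $o(1)$ of that of $\mathbf z_i$, uniformly in $i$.

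We now use a theorem of Gidea, de la Llave and Seara [10, Theorems 3.1 and 3.2 of the arXiv version]. Suppose that the map on a normally hyperbolic manifold preserves an absolutely continuous measure, that almost every point is recurrent, and that finitely many scattering maps take sets of positive measure to sets of positive measure. Then every finite orbit of these scattering maps is visited, in order and to any accuracy, by a true orbit.

These hypotheses hold because $f$ preserves area on the compact annulus $\Lambda_F$ and the scattering maps are diffeomorphisms onto their images. Theorem 3 follows. ∎

## VII. Concluding remarks

For an imperfect rotating disk, the two-mode equations are integrable when $F=0$ and have positive topological entropy whenever $F\ne0$. The action conserved in [1,4] is close to $H_0/\omega$ in the scaling (2). It stays nearly constant forever on the orbits of Theorem 2. By Theorem 3, for sufficiently weak loads it changes by order one on other orbits.

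These results concern the undamped model (1), not the plate equations. The energies in Theorem 1 may exceed the range in which two modes describe a real disk. In Theorem 3, $F_0$ depends on $J$ and on the coefficients, and we give no estimate of the drift time. We have not treated drift across the finitely many resonant energies that can occur when $|\nu|>\lambda$. Nor do we decide whether a fixed load produces unbounded solutions.

## Appendix A: Proof of Proposition 1

We use Shilnikov's boundary value problem [17] and a discrete action as in [18]. The drift of $L$ is controlled by minimizing over the fast phases, in the spirit of Aubry and Le Daeron [19].

**1. One excursion without the remainder.** Drop $R$, and regard $\mu=\epsilon^d$ as a separate parameter. By Moser's theorem [20], there are analytic, time-periodic canonical coordinates $(u,s)$ near the hyperbolic periodic orbit in which $K+\mu K^*$ becomes a function $\Phi(us,L)$. The construction is analytic in the parameters. It extends canonically to $(l,L)$ by a shift of $l$.

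One period multiplies $u$ by $e^{\chi}$ and $s$ by $e^{-\chi}$, where $\chi=\chi(us,L)$ is close to a constant $\chi_0>0$. It advances $l$ by $T_0(\omega_*/\epsilon+\Phi_L)$.

On each loop choose a point $z_\sigma=(u_\sigma,0)$ corresponding to a simple Melnikov zero. A fixed number $n_0$ of periods carries a neighbourhood of this point to a neighbourhood of a point of $\{u=0\}$. Denote this map by $(u,s)\mapsto(\bar u,\bar s)$. The loop is unbroken when $\mu=0$, so

$$\bar u=\mu\,\mathcal M(u,L)+s\,U(u,s,L).$$

Here $\mathcal M$ and $U$ are analytic, also in $\epsilon$ and $\mu$, and $\mathcal M$ has a simple zero $u_*(L)$ near $u_\sigma$.

A *block* consists of $n$ local periods, this passage, and $n$ more local periods, where

$$n=\lceil2(d+1)\chi_0^{-1}\log\epsilon^{-1}\rceil,\qquad M=2n+n_0 .$$

Superscripts $0$ and $1$ mark the two ends of a block. Prescribe $s^0$ and $u^1$ in a fixed small disc. The point $(u,s)$ at the start of the passage must solve

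$$
s=e^{-n\chi(us,L)}s^0,\qquad
\mathcal M(u,L)=\mu^{-1}\big[e^{-n\chi(\bar u\bar s,L)}u^1-e^{-n\chi(us,L)}s^0U\big].
$$

On a fixed complex neighbourhood we have $\operatorname{Re}\chi\ge\chi_0/2$, so the exponentials are at most $\epsilon^{d+1}$ in modulus. Cauchy estimates and the contraction principle give a unique nearby solution. It satisfies $u=u_*(L)+O(\epsilon)$ and $s,\bar u=O(\epsilon^{d+1})$. Consequently

$$u^0,\ s^1=O(\epsilon),\qquad \Delta:=l^1-l^0=\alpha_\sigma(L)+O(\epsilon),$$

where

$$\alpha_\sigma(L)=MT_0\omega_*/\epsilon+2nT_0\Phi_L(0,L)+O(1)$$

depends only on $L$ and the parameters. All these estimates also hold for derivatives.

By hypothesis 3, $\alpha_\sigma'$ is positive and of exact order $n$. Put $c_\sigma=\alpha_\sigma(L_0)$. For $|\Delta-c_\sigma|\le4\pi$ we can solve for $L$. As functions of $(l^0,l^1,s^0,u^1)$, we get

$$
L^0,\ L^1=\alpha_\sigma^{-1}(\Delta)+O(\epsilon),\qquad u^0,\ s^1=O(\epsilon)\qquad\text{in }C^1 . \tag{A1}
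$$

**2. Restoring the remainder.** The constant frequency $\omega_*/\epsilon$ does not enter the variational equations. By Gronwall's inequality, the first and second derivatives of the block map are $O(\epsilon^{-C})$, and $R$ changes the map by $O(\epsilon^{N-C})$ in $C^1$. The exponent $C$ depends only on $d$, $T_0$ and $K|_{\epsilon=0}$. In particular it is independent of $N$.

By (A1), the matrix $\partial(l^1,u^1)/\partial(L^0,u^0)$ has a bounded inverse. Fix $N>3C+1$. The implicit function theorem shows that (A1) holds for the full system on the smaller domain $|\Delta-c_\sigma|\le3\pi$, $|s^0|,|u^1|\le r_0$, with $r_0>0$ fixed.

The block map is exact symplectic. It therefore has a generating function $S_\sigma$ with

$$dS_\sigma=L^1dl^1-L^0dl^0+u^0ds^0+s^1du^1,$$

and $S_\sigma$ is unchanged when $l^0$ and $l^1$ both increase by $2\pi$. By (A1),

$$S_\sigma-L_0\Delta=A_\sigma(\Delta)+O(\epsilon)\qquad\text{in }C^2,$$

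where $A_\sigma'=\alpha_\sigma^{-1}-L_0$. Thus $A_\sigma'(c_\sigma)=0$ and $A_\sigma''\ge c_1/n$ for some $c_1>0$.

**3. Joining the blocks.** Let $(\sigma_j)$ have period $k$. Consider $k$-periodic sequences $u_j$, $s_j$ and $\Delta_j=l_{j+1}-l_j$, with $l_k-l_0\in2\pi\mathbb Z$. Put

$$
\mathcal A=\sum_{j=0}^{k-1}\big[S_{\sigma_j}(l_j,l_{j+1},s_j,u_{j+1})-L_0\Delta_j-u_js_j\big].
$$

At an interior critical point, $u$, $s$ and $L$ match at every junction. Such a point is therefore a periodic solution.

For fixed $(l_j)$, the critical point equations for $(u_j,s_j)$ define a contraction in the maximum norm, uniformly in $k$. Their solution is $O(\epsilon)$. Substitute it into $\mathcal A$. Minimize the resulting function over the compact set

$$l_0\in\mathbb R/2\pi\mathbb Z,\qquad|\Delta_j-c_{\sigma_j}|\le3\pi,\qquad\sum_{j=0}^{k-1}\Delta_j\in2\pi\mathbb Z .$$

Suppose that a minimizer has $|\Delta_j-c_{\sigma_j}|\ge2\pi$ for some $j$. Move $\Delta_j$ by $2\pi$ toward $c_{\sigma_j}$, shifting all later phases by the same amount. Only the $j$th summand changes as a function of the variables $(u_i,s_i)$.

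Its main term $A_{\sigma_j}$ decreases by at least $2\pi^2c_1/n$. Its error term changes by $O(\epsilon)$. The effect of this second change on the critical value in $(u_i,s_i)$ is also $O(\epsilon)$, uniformly in $k$. To see this, interpolate linearly between the two error terms. The derivative of the critical value is then their difference at the critical point.

Since $\epsilon\ll1/n$, we have contradicted minimality. The minimizer is therefore interior, and it gives a periodic solution with $L=L_0+O(1/n)$. The estimates on $z$ follow from steps 1 and 2. All bounds are independent of $k$, so limits of periodic solutions realize arbitrary sequences. ∎

## Appendix B: Verification of the homoclinic solution

Absorb $w$ into $\psi$, and put $D=1+B$. By (9), $\dot D=4m\psi^2$. Define

$$V=Y^2+2\tfrac{d}{dt}(x\psi)=Y^2+4x\dot\psi-2x^2\psi^2 .$$

Differentiating $x=4m\psi/D$ twice gives $\ddot x+(\lambda^2+V)x=0$. For $y=Y-\zeta x$, this equation and $\dot\zeta=\psi Y$ give

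$$\ddot y+(\omega^2+V)y=x(\delta\zeta+\dot\psi Y-\psi\dot Y)=0 .$$

Moreover, $V-r^2=x(4\dot\psi+2Y\zeta-xD)=0$ by (9). So (11) solves the unloaded equations.

The derivative of $4m\delta\zeta/D$ is $\delta xy=\dot G$, and both functions vanish at $t=-\infty$. This gives the first formula in (12). Using it and (9),

$$
\nabla_pI=\Big(2\dot x+\frac{Gy}\delta,\ -\frac{Gx}\delta\Big)=2m\Big(\frac{x(1-B)}D,\ -\frac{2\zeta x}D\Big)=2m\,w\,\partial_wq .
$$

## Appendix C: Proof of Lemma 1

The use of residues at complex poles to detect separatrix splitting goes back to Ziglin [21]. Here we use a collision of three poles.

Let $\tilde{\mathcal P}(w)$ be the integral (13) with $(x+iy)e^{-i\nu t}$ in place of $(x-iy)e^{i\nu t}$. Since $B>0$, both $\mathcal P$ and $\tilde{\mathcal P}$ are holomorphic for $\operatorname{Re}w\ne0$. For real $w$, their product is $|\mathcal P|^2$. If the lemma fails, then $\mathcal P\tilde{\mathcal P}$ is constant on each of the two half-planes.

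Let $t_*$ be a zero of $\psi$, and normalize $\psi$ so that $\zeta(t_*)=B(t_*)=1$. By (9), there is a real analytic increasing coordinate $z=z(t)$ near $t_*$ such that $B=1+z^3$.

At $w=-i$, the only real zero of $1+w^2B$ is $t_*$, and it is triple. For $w$ near $-i$, it splits into the three roots of

$$z^3=-w^{-2}-1 .$$

If $\operatorname{Re}w>0$, exactly one root lies above the real axis. If $\operatorname{Re}w<0$, exactly one lies below it.

From (11), $x\mp iy=\mp iY+x(1\pm iw\zeta)$. The residues of the two integrands at a root are therefore

$$\rho=\frac{1+iw\zeta}{w\psi}e^{i\nu t},\qquad\tilde\rho=\frac{1-iw\zeta}{w\psi}e^{-i\nu t}.$$

At a root we have $1+w^2\zeta^2=-2w^2\psi^2$, so $\rho\tilde\rho=-2$.

Substitute $t=t(z)$ and $w=-i(1+z^3)^{-1/2}$. Then $\rho$ becomes a meromorphic function of $z$ with a simple pole at $0$. Its values at the three roots are thus distinct when $w$ is close to, but different from, $-i$.

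Let $C_+$ and $C_-$ be the real line with a fixed small indentation above and below $t_*$, respectively. Denote the two regularized integrals along $C_\pm$ by $A_\pm$ and $\tilde A_\pm$. These are holomorphic in $w$ near $-i$, and hence are holomorphic functions of $z^3$.

For $\operatorname{Re}w>0$, the residue theorem gives

$$\mathcal P=A_++2\pi i\rho,\qquad\tilde{\mathcal P}=\tilde A_+-4\pi i/\rho,$$

with $\rho$ taken at the upper root. If the product equals a constant $c_+$, then

$$2\pi i\tilde A_+\rho^2+(A_+\tilde A_++8\pi^2-c_+)\rho-4\pi iA_+=0 .$$

By analytic continuation, this holds for all small $z\ne0$. The coefficients depend only on $z^3$, so this quadratic in $\rho$ has three distinct roots. Hence $A_+\equiv0$. The same argument for $\operatorname{Re}w<0$, using the lower root, gives $A_-\equiv0$.

At $w=-i$, however, $A_--A_+$ is $2\pi i$ times the residue at $t_*$ of

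$$(x-iy)e^{i\nu t}=-i\Big[Y+\frac{4m\psi(1+\zeta)}{1-B}\Big]e^{i\nu t}.$$

The bracket is real for real $t$ and has a pole of order exactly two. Its Laurent coefficients $c_{-2}\neq0$ and $c_{-1}$ are therefore real. The residue equals

$$-ie^{i\nu t_*}(c_{-1}+i\nu c_{-2}),$$

which is nonzero because $\nu\ne0$. This contradicts $A_+=A_-=0$. ∎
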